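# The exit law of a multi-well Langevin diffusion to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the exit point of a Langevin diffusion at temperature $h\to0$ from a domain containing any number of wells. We express the exit law, up to $O(h^\infty)$, through the Green matrix of a finite electrical network. This proves the $O(\sqrt h)$ remainder conjectured by Di Gesù, Lelièvre, Le Peutrec and Nectoux, and gives a complete expansion in $\sqrt h$. The starting well need not be the deepest, lie at the lowest boundary level, or touch the boundary. We also obtain pointwise asymptotics of the exit density with relative error $O(h^\infty)$. Non-reversible drifts preserving the Gibbs measure are allowed.

## 1. Introduction

Let $\overline\Omega$ be a compact connected smooth Riemannian manifold of dimension $d\ge1$ with nonempty boundary, for example the closure of a smooth bounded domain in $\mathbb R^d$. Let $n$ be the outward unit normal and $\sigma$ the surface measure. Consider
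$$dX_t=b(X_t)\,dt+\sqrt h\,dB_t,\qquad b=-\nabla f-\ell,$$
the diffusion with generator $L=\varepsilon\Delta+b\cdot\nabla$, where $\varepsilon=h/2$. Our standing hypothesis is:

**(H)** The function $f$ and the vector field $\ell$ are smooth on $\overline\Omega$, with $\ell\cdot\nabla f=0$ and $\operatorname{div}\ell=0$. The function $f$ is Morse, has a local minimum in $\Omega$, and has no critical point on $\partial\Omega$.

The reversible case is $\ell=0$. Let $\tau$ be the exit time from $\Omega$, let $\pi_x$ be the law of $X_\tau$ when $X_0=x$, and let $p(x,\cdot)$ be its density with respect to $\sigma$.

Let $\lambda(x)$ be the infimum of $\max f$ over paths from $x$ to $\partial\Omega$. A *well* is the component $W$ of $\{f<\lambda(m)\}$ containing a local minimum $m\in\Omega$. Distinct wells are disjoint, and no well meets $\partial\Omega$. We use the following terms.

- The *level* $\lambda_W$ is the constant value of $\lambda(\cdot)$ on $W$. The *depth* is $\lambda_W-\min_Wf$.
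- The *contact set* is $Z_W=\overline W\cap\partial\Omega$. The well is *coastal* if $Z_W\ne\emptyset$.
- The *basin* $\mathcal A(W)$ is the open set of points of $\Omega$ whose $b$-orbit enters $W$ before meeting $\partial\Omega$.
- Near a critical point $s$ of index one, Morse coordinates give $f=f(s)-y_1^2+|y'|^2$. We call $s$ a *gate* of $W$ if $f(s)=\lambda_W$ and exactly one of the two cones $\{\pm y_1>|y'|\}$ lies in $W$. The other is the *outer cone*. The set of gates is $S_W$.

A contact point is *nondegenerate* if it is a nondegenerate minimum of $f|_{\partial\Omega}$. When all points of $Z_W$ are nondegenerate, put
$$\alpha_z=\frac{\partial_nf(z)}{\sqrt{\det\operatorname{Hess}f|_{\partial\Omega}(z)}},\qquad\alpha_W=\sum_{z\in Z_W}\alpha_z .$$
The determinant is $1$ if $d=1$.

### Previous results

For a single critical point and $\partial_nf>0$, the limit of $\pi_x$ is classical [8, 9]. For several critical points, Freidlin–Wentzell theory [8] gives logarithmic asymptotics.

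The best general sharp result is Theorem 1 of Di Gesù, Lelièvre, Le Peutrec and Nectoux [1]; see also [2]. It assumes that $\ell=0$, that $f|_{\partial\Omega}$ is Morse, and that:

- **(A1)** there is a unique deepest well $W$;
- **(A2)** $W$ is coastal;
- **(A3)** $\lambda_W=\min_{\partial\Omega}f$.

Starting from $\mathcal A(W)$ or from the quasi-stationary distribution, the process then exits near $z\in Z_W$ with probability $\alpha_z/\alpha_W+O(h^{1/4})$. If moreover **(A4)** $W$ has no gate, there is a complete expansion in $h$. The authors conjecture that the remainder is $O(\sqrt h)$ without (A4) [1, §1.4.5]. This was known in special cases [7, Prop. C.40].

Certain other coastal wells are treated in [1, 2]. Le Peutrec and Nectoux [4] treat two local minima in coastal wells of equal depth. Sharp asymptotics of exponentially small exit probabilities are proved in [3] for a single critical point, under conditions on Agmon distances. The paper [5] concerns saddle points on the boundary, which (H) excludes. For non-reversible dynamics, [6] gives sharp exit times and principal eigenvalues for a single minimum.

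### What is new

1. The $O(\sqrt h)$ bound holds for every coastal well, in total variation, under (H) alone (Corollary 3(a)).
2. Under (A1)–(A3) there is a complete expansion in $\sqrt h$. We compute the first correction, and the leading term at every contact point that is reached with polynomially small probability (Corollary 3(b), (c)).
3. For deterministic starting points, (A1)–(A4) are all removed (Theorem 2). For the quasi-stationary distribution, (A1) alone suffices, and we also treat ties among any number of wells (Theorem 4).
4. The density has pointwise asymptotics with relative error $O(h^\infty)$, also where it is exponentially small, with no condition on Agmon distances (Theorem 1).

All of these results allow $\ell\ne0$.

The proof is a current balance for the adjoint equilibrium potential. It draws on the adjoint boundary layer of Matkowsky and Schuss [10], the potential theory of [11], the error-function profiles at saddles of [12, 13], Moser's logarithmic test function (see [15]), and the path argument of [14].

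Throughout, $c,C,N$ are positive constants independent of $h$ that may change from line to line, and $h$ is small. The symbol $O(h^\infty)$ means $O(h^k)$ for every $k$.

## 2. Results

### The network

Join two wells by one edge for each gate they share. A *cluster* is a connected component of this graph. Its wells have a common level.

A gate $s$ belonging to only one well, denoted $V_s$, is an *outlet*. The outer cone of an outlet is connected to $\partial\Omega$ within $\{f<f(s)\}$ (Lemma 5). Hence **a cluster of level $\min_{\partial\Omega}f$ has no outlet.**

Put $b^*=-\nabla f+\ell$ and $a_0=-b^*\cdot n$. Thus $a_0=\partial_nf$ when $\ell=0$. For a well $V$, let $\Gamma_V$ be the set of $z\in\partial\Omega$ such that $a_0(z)>0$ and the $b^*$-orbit of $z$ enters $V$ before returning to $\partial\Omega$. This set is open and contains $Z_V$. Fix an open set $\Sigma_V$ with $Z_V\subset\Sigma_V\Subset\Gamma_V$, empty if $Z_V$ is empty.

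Section 4 constructs two local quantities by explicit recursions. The first is a smooth function $a_\varepsilon\sim\sum_{j\ge0}\varepsilon^ja_j$ on $\{a_0>0\}$. The second is a conductance for each gate $s$:
$$c_s=(\pi h)^{\frac{d-1}2}e^{-f(s)/\varepsilon}\sqrt h\,\big(\beta_s+O(h)\big),\qquad\beta_s=\frac{\gamma_s}{2\sqrt{\pi|\det\operatorname{Hess}f(s)|}}.\tag{1}$$
Here $\gamma_s$ is the positive eigenvalue of $Db(s)$, and the $O(h)$ has a complete expansion in $h$.

Define the measure $\kappa_V=\mathbf 1_{\Sigma_V}a_\varepsilon e^{-f/\varepsilon}\sigma$, with total mass $|\kappa_V|$. On a cluster $\mathcal C$ define
$$K_{VV}=|\kappa_V|+\sum_{s\in S_V}c_s,\qquad K_{UV}=-\sum_{s\in S_U\cap S_V}c_s\quad(U\ne V),\qquad G=K^{-1}.$$

**Theorem 1 (density).** *Let $W$ and $V$ be wells of the same cluster, possibly equal. Uniformly for $x$ in compact subsets of $W$ and $z$ in compact subsets of $\Gamma_V$,*
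$$p(x,z)=G_{WV}\,a_\varepsilon(z)\,e^{-f(z)/\varepsilon}\,\big(1+O(h^\infty)\big).$$
*For such $x$ and all $z\in\partial\Omega$, we also have $p(x,z)\le CG_{WW}e^{-f(z)/\varepsilon}$.*

The *separatrix* of an outlet $s$ is the branch of the unstable manifold of $s$, for the flow of $b$, that leaves through the outer cone.

**Theorem 2 (law).** *Let $W$ be any well, $\mathcal C$ its cluster, and $\mathcal O$ the set of outlets of $\mathcal C$. There are probability measures $\zeta_s$ on $\partial\Omega$ such that, uniformly for $x$ in compact subsets of $\mathcal A(W)$,*
$$\Big\|\pi_x-\sum_{V\in\mathcal C}G_{WV}\kappa_V-\sum_{s\in\mathcal O}G_{WV_s}c_s\,\zeta_s\Big\|_{TV}=O(h^\infty).\tag{2}$$
*Moreover:*

1. *If the separatrix of $s$ enters a well $W'$ before meeting $\partial\Omega$, then $\lambda_{W'}<\lambda_W$, and one can take $\zeta_s=\pi_{x'}$ for any fixed $x'\in W'$.*
2. *If it first meets $\partial\Omega$ at a point $z_s$, transversally, one can take $\zeta_s$ supported in any prescribed neighbourhood of $z_s$.*
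3. *If $\mathcal O=\emptyset$, then $\pi_x\big(\partial\Omega\setminus\bigcup_{V\in\mathcal C}\Sigma_V\big)=O(e^{-c/h})$.*

Call an outlet *regular* in cases 1 and 2.

For distinct coastal wells $U,V$ in a cluster without outlets, put
$$\beta_{UV}=\sum_{s\in S_U}\beta_s\,t_{U,s}(V).$$
Here $t_{U,s}(V)$ refers to the random walk on the cluster with edge weights $\beta_s$, started in the well across $s$ from $U$. It is the probability that the first coastal well visited, time zero included, is $V$.

**Corollary 3.** *The following hold uniformly for $x$ in compact subsets of $\mathcal A(W)$.*

*(a) If $W$ is coastal, then $\big\|\pi_x-\kappa_W/|\kappa_W|\big\|_{TV}=O(\sqrt h)$.*

*(b) Suppose that contact points are nondegenerate and outlets are regular, in $\mathcal C$ and in every cluster reached from it by iterating case 1. Let $F$ be bounded, measurable, smooth near these contact points, and constant near each $z_s$. Then $\mathbb E_xF(X_\tau)$ has a complete expansion in powers of $\sqrt h$. In particular, $\pi_x$ converges weakly.*

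*(c) Suppose that $W$ is coastal, and that $\mathcal C$ has no outlet and only nondegenerate contact points. Let $\Sigma_z$ be a small neighbourhood of $z$ in $\partial\Omega$. For $z\in Z_W$,*
$$\pi_x(\Sigma_z)=\frac{\alpha_z}{\alpha_W}\Big(1-\sqrt h\sum_{U\ne W}\frac{\beta_{WU}}{\alpha_W}\Big)+O(h).\tag{3}$$
*For $z\in Z_V$ with $V\in\mathcal C\setminus\{W\}$,*
$$\pi_x(\Sigma_z)=h^{k/2}\,\frac{\alpha_z}{\alpha_V}\sum_{W=U_0,U_1,\dots,U_k=V}\ \prod_{j=0}^{k-1}\frac{\beta_{U_jU_{j+1}}}{\alpha_{U_j}}+O\big(h^{(k+1)/2}\big).\tag{4}$$
*The sums involve only coastal wells of $\mathcal C$. The sum in (4) runs over the shortest paths from $W$ to $V$ in the graph with edges $\{\beta_{UU'}>0\}$, and $k$ is their length.*

For the one-dimensional example of [1, §1.4.5], formula (4) gives $\sqrt{h|f''(s)|}/(2\sqrt\pi|f'(z_1)|)$, in agreement with the direct computation there.

### The quasi-stationary distribution

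Let $\mu=e^{-f/\varepsilon}dx$. The formal adjoint of $L$ in $L^2(\mu)$ is $L^*=\varepsilon\Delta+b^*\cdot\nabla$. Let $u>0$ be the principal Dirichlet eigenfunction of $-L^*$, with eigenvalue $\Lambda$. The quasi-stationary distribution is $\nu=u\mu/\int u\,d\mu$, and we write $\pi_\nu$ for its exit law.

Let $\mathcal D$ be the set of deepest wells, and fix $x_W\in W$ for each $W\in\mathcal D$.

**Theorem 4.** *(a) There are weights $\omega_W(h)\ge0$ with sum $1$ such that, uniformly over Borel sets $A\subset\partial\Omega$,*
$$\pi_\nu(A)=\big(1+O(e^{-c/h})\big)\sum_{W\in\mathcal D}\omega_W\,\pi_{x_W}(A)+O\big(\exp(-e^{c/h})\big).$$
*In particular, if $\mathcal D=\{W\}$, then Theorem 2 and Corollary 3 hold with $\pi_\nu$ in place of $\pi_x$.*

*(b) Suppose that every deepest well contains a global minimizer of $f$ on $\overline\Omega$. For $V,W\in\mathcal D$ put*
$$M_{WV}=\mu(W)^{1/2}G_{WV}\,\mu(V)^{1/2},$$
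*with $G_{WV}=0$ for different clusters. Let $m_1\ge m_2\ge\cdots$ be the eigenvalues of $M$. Then $\Lambda m_1=1+O(h^\infty)$.*

*If $m_1-m_2\ge h^Nm_1$ for some $N$, and $\psi\ge0$ is the unit eigenvector for $m_1$, then*
$$\omega_W=\frac{\mu(W)^{1/2}\psi_W}{\sum_{V\in\mathcal D}\mu(V)^{1/2}\psi_V}+O(h^\infty).$$
*The gap condition holds automatically if $\mathcal D$ lies in one cluster.*

Under (A1)–(A3) the cluster of the deepest well has no outlet. So Theorem 2, Corollary 3 and Theorem 4(a) contain [1, Theorem 1] and prove the conjecture. Under (A4) the cluster is $\{W\}$, and the expansion is in integer powers of $h$.

As another special case, let $\ell=0$, let $\partial_nf>0$ on $\partial\Omega$, and let $f$ have a single critical point. Then $\Gamma_W=\partial\Omega$. For $f(x)<\min_{\partial\Omega}f$, Theorem 1 gives
$$p(x,z)=\frac{\partial_nf(z)\,e^{-2f(z)/h}}{\int_{\partial\Omega}\partial_nf\,e^{-2f/h}\,d\sigma}\,(1+O(h))\quad\text{uniformly in }z\in\partial\Omega .$$
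By Theorem 4(a), the integrated formula holds for $\pi_\nu(A)$ for every fixed $A$ with $\sigma(A)>0$. Thus, for Morse potentials, the Agmon conditions of [3] are not needed for these asymptotics.

**Scope.** At a non-regular outlet we determine the weight in (2) but not $\zeta_s$. For ties outside the hypotheses of Theorem 4(b), we do not determine the weights $\omega_W$.

## 3. Preliminaries

Since $b\cdot\nabla f=b^*\cdot\nabla f=-|\nabla f|^2$, both flows decrease $f$, and wells are forward invariant under both.

**Lemma 5.** *Let $W$ be a well of level $\lambda$.*

1. *On $Z_W$, $\nabla f$ is a positive multiple of $n$. Moreover $Z_W\subset\Gamma_W$, and $f>\lambda$ on $\Gamma_W\setminus Z_W$.*
2. *The set $\overline W\setminus S_W$ is relatively open in $\{f\le\lambda\}$.*
3. *The outer cone of an outlet of $W$ lies in a component of $\{f<\lambda\}$ that meets $\partial\Omega$. Every cluster has a contact point or an outlet.*

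*Proof.* Let $z\in Z_W$. If $\nabla f(z)$ is not a positive multiple of $n$, some direction points strictly outward and strictly decreases $f$. Following it from a point of $W$ near $z$, we reach $\partial\Omega$ inside $\{f<\lambda\}$, which is impossible.

So $f$ strictly decreases along inward normals near $z$. In a small normal box whose inner face lies in $\{f<\lambda\}$, the set $\{f<\lambda\}$ is therefore connected and dense in $\{f\le\lambda\}$. This proves 2 at $z$. Also $a_0(z)=|\nabla f(z)|>0$, and the $b^*$-orbit of $z$ enters $W$ at once.

Conversely, let $z\in\Gamma_W$ with $f(z)\le\lambda$. For positive times its orbit lies in $\{f<\lambda\}$ and meets $W$, so it lies in $W$. Hence $z\in Z_W$. This proves 1.

Near an interior regular point of level $\lambda$, or a critical point of level $\lambda$ and index at least two, $\{f<\lambda\}$ is again connected and dense in $\{f\le\lambda\}$. At an index-one point of $\partial W$ that is not a gate, both cones lie in $W$. No local minimum lies on $\partial W$. This proves 2.

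Suppose that the component of $\{f<\lambda\}$ containing the outer cone of a gate misses $\partial\Omega$. Then $\lambda(\cdot)=\lambda$ on it, so it is a well and the gate is shared.

Finally, suppose a cluster of level $\lambda$ has no contact point and no outlet. The union of the closures of its wells is then compact in $\Omega$ and relatively open in $\{f\le\lambda\}$. It has a neighbourhood $O\Subset\Omega$ with $\min_{\partial O}f>\lambda$. This contradicts the definition of the level. ∎

By part 1, a coastal well $V$ of level $\lambda$ satisfies
$$c\,\varepsilon^{(d-1)/2}\le e^{\lambda/\varepsilon}|\kappa_V|\le C.\tag{5}$$
The quadratic form of $K$ is
$$\sum_V|\kappa_V|w_V^2+\sum_{s\in\mathcal O}c_sw_{V_s}^2+\sum_{s\text{ shared by }U,V}c_s(w_U-w_V)^2 .$$
By connectedness, part 3, (1) and (5), it is at least $\varepsilon^Ne^{-\lambda/\varepsilon}|w|^2$. In particular $K$ is invertible.

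Consider the *network walk* on the cluster. From $V$, it is absorbed with probability $|\kappa_V|/K_{VV}$, and it crosses the gate $s$ with probability $c_s/K_{VV}$. It stops if that gate is an outlet. By the Neumann series, $G_{UV}K_{VV}$ is the expected number of visits to $V$ from $U$. Keeping one path from $U$ to $V$ gives the lower bound in
$$\varepsilon^N\le e^{-\lambda/\varepsilon}G_{UV}\le\varepsilon^{-N}\qquad(U,V\in\mathcal C).\tag{6}$$
The upper bound follows from the bound on the quadratic form.

By part 1, changing $\Sigma_V$ changes $\kappa_V$ by $O(e^{-(\lambda+c)/\varepsilon})$. So the choice of $\Sigma_V$ does not affect the results.

### Standard estimates

Extend the metric and the drifts smoothly beyond $\partial\Omega$. The following facts hold for both $L$ and $L^*$.

**Tracking** [8]. Fix a time interval and $\delta>0$. With probability $1-O(e^{-c/\varepsilon})$, uniformly in the starting point, the diffusion stays within $\delta$ of the deterministic orbit on that interval.

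**Elliptic estimates at scale $\varepsilon$** [15]. After rescaling lengths by $\varepsilon$, the operator $\varepsilon L$ is uniformly elliptic with uniformly smooth coefficients. Let $D$ be a fixed smooth domain, $x\in\overline D$, and $D_x=D\cap B(x,\varepsilon)$. If $Lv=g$ in $D_x$ and $v$ is constant on $\partial D\cap B(x,\varepsilon)$, then
$$|\nabla v(x)|\le C\min\Big\{\varepsilon^{-1}\sup_{D_x}|v|,\ \Big(\varepsilon^{-d}\int_{D_x}|\nabla v|^2dx\Big)^{1/2}\Big\}+C\sup_{D_x}|g|.\tag{7}$$
This follows from the interior and boundary gradient estimates and Poincaré's inequality. Likewise, Harnack's inequality holds with a uniform constant on interior balls of radius comparable to $\varepsilon$.

### Loss of memory in a well

For a well $W$ of level $\lambda$, put $\chi=\mathbf 1_W\,\chi_0((\lambda-f)/\varepsilon)$. Here $\chi_0$ is smooth, vanishes on $(-\infty,1]$, and equals $1$ on $[2,\infty)$. Then $\chi\in C_c^\infty(W)$ and $\ell\cdot\nabla\chi=0$, and
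$$\int\big(\varepsilon|\nabla\chi|^2+|L\chi|\big)\,d\mu\le C\varepsilon^{-1}e^{-\lambda/\varepsilon}.\tag{8}$$
The field $\chi^2e^{-f/\varepsilon}\ell$ is divergence free. Hence, for smooth $v>0$ on $W$,
$$-\int\chi^2\frac{Lv}v\,d\mu=\varepsilon\int\big(2\chi\nabla\chi\cdot\nabla\log v-\chi^2|\nabla\log v|^2\big)\,d\mu.\tag{9}$$
The same identity holds for $L^*$.

**Lemma 6.** *For $x,x'$ in a compact subset of $W$, we have $\pi_x(A)=(1+O(e^{-c/\varepsilon}))\pi_{x'}(A)$ uniformly over Borel sets $A$. For $x,x'$ in a compact subset of $\mathcal A(W)$, we have $\|\pi_x-\pi_{x'}\|_{TV}=O(e^{-c/\varepsilon})$.*

*Proof.* Let $v>0$ solve $Lv=0$ in $W$. By (9), Cauchy–Schwarz and (8),
$$\int\chi^2|\nabla\log v|^2d\mu\le4\int|\nabla\chi|^2d\mu\le C\varepsilon^{-2}e^{-\lambda/\varepsilon}.$$
Near a compact subset of $W$ we have $\chi=1$ and $f\le\lambda-c$. There, Harnack's inequality and (7) give
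$$|\nabla\log v(x)|^2\le C\varepsilon^{-d}\int_{B(x,\varepsilon)}|\nabla\log v|^2dx=O(e^{-c/\varepsilon}),$$
uniformly in $v$. Integrate along paths in $W$, with $v(x)=\mathbb E_xF(X_\tau)$ for smooth $F\ge0$, $F\not\equiv0$. This proves the first claim. The second follows by tracking and the Markov property. ∎

## 4. Current balance

Fix the level $\lambda$ of some well, and put $f_0=\min_{\overline\Omega}f<\lambda$. Write $I\simeq I'$ if $I-I'=O(\varepsilon^\infty)e^{-\lambda/\varepsilon}$.

Let $B$ be either empty or a fixed small closed ball in a well of level $\lambda$. Call a family of continuous functions $q=q_\varepsilon:\overline\Omega\to[0,1]$ *admissible* if it is smooth on $\overline{\Omega\setminus B}$, equals $0$ on $\partial\Omega$ and $1$ on $B$, and satisfies
$$\int_\Omega|\nabla q|^2d\mu\le\varepsilon^{-N}e^{-\lambda/\varepsilon},\qquad\sup_{\Omega\setminus B}|L^*q|\le\varepsilon^{-N}e^{(f_0-\lambda)/\varepsilon}.$$
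Define its *outflow* $\rho$ and its *source* $\mathsf e$ by
$$\rho=-\varepsilon\,\partial_nq\,e^{-f/\varepsilon}\sigma|_{\partial\Omega},\qquad\mathsf e=\varepsilon|\nabla q|e^{-f/\varepsilon}\sigma|_{\partial B}-(L^*q)\,\mu|_{\Omega\setminus B}.$$
The gradient on $\partial B$ is taken from outside $B$. Green's formula reads
$$\int_\Omega q\,Lv\,d\mu=\int v\,d\rho-\int v\,d\mathsf e\qquad\text{for }v\in C^\infty(\overline\Omega).\tag{10}$$

The weight $e^{-f/\varepsilon}$ varies by a bounded factor on balls of radius $\varepsilon$. So (7) gives
$$0\le\rho\le Ce^{-f/\varepsilon}\sigma,\qquad|\nabla q|\le\varepsilon^{-N}e^{(f-\lambda)/(2\varepsilon)}.\tag{11}$$
Integrating along paths, we find for each component $V$ of $\{f<\lambda\}$ a *plateau value* $q_V\in[0,1]$ such that
$$q=q_V+O(e^{-c/\varepsilon})\quad\text{on compact subsets of }V.\tag{12}$$
We take $q_V=0$ if $V$ meets $\partial\Omega$, and $q_V=1$ if $V$ contains the ball $B$.

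### 4.1 The current through the boundary

Near $\{a_0>0\}$, describe a point by its nearest boundary point $z$ and its distance $\varepsilon t$ to the boundary. Taylor expansion gives
$$\varepsilon L^*\sim\partial_t^2+a_0(z)\partial_t+\sum_{j\ge1}\varepsilon^j\mathcal L_j,$$
where the $\mathcal L_j$ are differential operators in $(z,t)$ with coefficients polynomial in $t$.

There is a unique formal solution of $L^*w=0$ of the form $\sum_j\varepsilon^jP_j(z,t)e^{-a_0(z)t}$, where $P_0=1$ and, for $j\ge1$, $P_j$ is a polynomial in $t$ with $P_j(z,0)=0$. Indeed, each step requires inverting $P\mapsto P''-a_0P'$. This map is a bijection from the polynomials vanishing at $0$ onto all polynomials.

Set $a_j=-\partial_tP_j(\cdot,0)$ for $j\ge1$, and choose $a_\varepsilon\sim\sum_j\varepsilon^ja_j$ by Borel's lemma.

**Lemma 7.** *Let $q$ be admissible and let $V$ be a well of level $\lambda$. Locally uniformly on $\Gamma_V$,*
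$$-\varepsilon\,\partial_nq=q_Va_\varepsilon+O(\varepsilon^\infty).$$

*Proof.* Fix $z_0\in\Gamma_V$ and $k\ge1$. Take a cutoff $\chi_1$ with small support, equal to $1$ near $z_0$, and put
$$g=q-q_V\Big(1-\chi_1\sum_{j\le k}\varepsilon^jP_je^{-a_0t}\Big).$$
Then $g$ is uniformly bounded and vanishes on $\partial\Omega$ near $z_0$. It is exponentially small on compact subsets of $V$, and $L^*g=O(\varepsilon^k)$ on $\Omega\setminus B$.

The $b^*$-orbit of $z_0$ lies in $V$ at some time $t_0$. It meets $\partial\Omega$ only at $z_0$, and it meets no other well. Start the $L^*$-diffusion near $z_0$, and stop it at time $t_0$ or on hitting $\partial\Omega\cup B$, whichever comes first. By tracking, outside an event of exponentially small probability it stops either on $\partial\Omega$ near $z_0$ or in a fixed compact subset of $V$.

Dynkin's formula now gives $g=O(\varepsilon^k)$ on a fixed neighbourhood of $z_0$. By (7), $\varepsilon\partial_ng=O(\varepsilon^k)$ on a smaller one. Since $k$ is arbitrary, the lemma follows. ∎

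### 4.2 The conductance of a saddle

Let $s$ be a critical point of index one with $f(s)=\lambda$. Use normal coordinates $x$ centred at $s$, and put $H=\operatorname{Hess}f(s)$ and $J=Db(s)$. The identity $b\cdot\nabla f=-|\nabla f|^2$ gives $b(s)=0$ and
$$HJ+J^TH=-2H^2.\tag{13}$$

The inertia theorem [16] states that if $H$ is symmetric and $HA+A^TH>0$, then $A$ and $H$ have the same numbers of eigenvalues in the open left and right half-planes. Apply it to $A=-J$. Then $J$ has one simple eigenvalue $\gamma_s>0$, and all its other eigenvalues have negative real part.

Choose $\xi$ with $J^T\xi=\gamma_s\xi$ and $|\xi|^2=\gamma_s$. From (13) we get $JH^{-1}+H^{-1}J^T=-2I$, and hence $\xi\cdot H^{-1}\xi=-1$. Therefore
$$\det(H+2\xi\xi^T)=-\det H>0.\tag{14}$$
The matrix $H+2\xi\xi^T$ has at least $d-1$ positive eigenvalues, so it is positive definite.

The next construction follows [12].

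**Lemma 8.** *There is a smooth function $l(x,\varepsilon)$ with $l(x,0)=\xi\cdot x+O(|x|^2)$ such that*
$$\mathcal R(l):=b\cdot\nabla l-l|\nabla l|^2+\varepsilon\Delta l=O\big((|x|^2+\varepsilon)^k\big)\quad\text{for every }k.$$
*Its Taylor series is determined by $\xi$.*

*Proof.* Give $x$ weight $1$ and $\varepsilon$ weight $2$. The terms of $\mathcal R(\xi\cdot x)$ of weight at most $1$ vanish. Adding to $l$ a polynomial $P$ of weight $j\ge2$ changes $\mathcal R(l)$, up to terms of higher weight, by
$$(\tilde Jx)\cdot\nabla P-\gamma_sP+\varepsilon\sum_i\partial_i^2P,\qquad\tilde J=J-2\xi\xi^T.$$
The matrix $\tilde J$ agrees with $J$ on the invariant hyperplane $\xi^\perp$, and $\tilde J^T\xi=-\gamma_s\xi$. So its spectrum lies in the open left half-plane.

The displayed operator is block triangular with respect to powers of $\varepsilon$. Its eigenvalues are $-\gamma_s$ plus sums of eigenvalues of $\tilde J$, so it is invertible on polynomials of weight $j$. Solve recursively and apply Borel's lemma. ∎

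Write $l_0=l(\cdot,0)$. Since $H+2\xi\xi^T>0$, near $s$ we have
$$f-\lambda+l_0^2\ge c|x|^2.\tag{15}$$
Define
$$c_s=\frac1{2\pi}\int|\nabla l|^2e^{-(f+l^2)/\varepsilon}dx,$$
where the integral is over a small neighbourhood of $s$. Laplace's method and (14) give (1). The expansion does not depend on the choices made, because replacing $\xi$ by $-\xi$ replaces $l$ by $-l$.

### 4.3 The balance

A *cell* is a compact set $A\subset\{f\le\lambda\}$ together with a finite set $S$ of index-one critical points of level $\lambda$, called its *necks*, such that:

- near each $s\in S$, the set $A$ is the closed cone $\{y_1\ge|y'|\}$ in suitable Morse coordinates;
- $A\setminus S$ is relatively open in $\{f\le\lambda\}$.

Let $q_s^\pm$ be the plateau value of the component containing the cone $\{\pm y_1>|y'|\}$.

**Proposition 9.** *Let $q$ be admissible, $A$ a cell, and $Q\subset\{f<\lambda\}$ a compact set. Let $\Sigma$ be an open neighbourhood of $A\cap\partial\Omega$ in $\partial\Omega$ with $\overline\Sigma\cap\{f\le\lambda\}\subset A$. There are smooth functions $v=v_\varepsilon:\overline\Omega\to[0,1]$, equal to $\mathbf 1_A$ on $Q$, such that*
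$$\int v\,d\mathsf e\simeq\rho(\Sigma)+\sum_{s\in S}c_s(q_s^+-q_s^-).$$
*If $S=\emptyset$, the error is $O(e^{-(\lambda+c)/\varepsilon})$.*

*Proof.* **Step 1: the test function.** Around the necks take disjoint boxes $Y_s=\{|y_1|<r,\ |y'|<2r\}\Subset\Omega$. Choose $r$ so small that their closures avoid $Q$, and that (15) and the cone description of $A$ hold on their closures.

By (15), $|l_0|\ge c|y|$ on $\overline{Y_s}\cap\{f\le\lambda\}$. In particular $\partial_{y_1}l_0(s)\ne0$, so $l_0$ has opposite signs on the two cones. Choose the sign of $l$ so that $l_0>0$ on the cone in $A$.

Choose $\delta>0$ with $|l_0|>3\delta$ on the two discs $\{y_1=\pm r,\ |y'|\le r\}$. These discs make up $\partial Y_s\cap\{f\le\lambda\}$. Let $\chi_2\ge0$ be an even cutoff, equal to $1$ on $[-\delta,\delta]$ and supported in $[-2\delta,2\delta]$. Put
$$\phi_s=\frac1{I_\varepsilon}\int_{-\infty}^{l}\chi_2(t)e^{-t^2/(2\varepsilon)}dt,\qquad I_\varepsilon=\int_{\mathbb R}\chi_2(t)e^{-t^2/(2\varepsilon)}dt=\sqrt{2\pi\varepsilon}\,\big(1+O(e^{-c/\varepsilon})\big).$$
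Then $\phi_s=1$ on a fixed neighbourhood of the disc at $y_1=r$, and $\phi_s=0$ on a fixed neighbourhood of the other disc.

The sets $A\setminus\bigcup Y_s$ and $(\{f\le\lambda\}\setminus A)\setminus\bigcup Y_s$ are disjoint and compact. Set $\phi=1$ near the first, $\phi=0$ near the second, and $\phi=\phi_s$ on $Y_s$. This defines a smooth function on $\{f<\lambda+3\eta\}$ for a fixed small $\eta\in(0,r^2)$.

Let $\theta:\mathbb R\to[0,1]$ be smooth, equal to $1$ below $\lambda+\eta$ and to $0$ above $\lambda+2\eta$. Put $v=\theta(f)\phi$.

The derivatives of $v$ are polynomially bounded in $1/\varepsilon$, and those of $\theta(f)$ are supported in $\{f\ge\lambda+\eta\}$. On $\partial\Omega$, the function $v-\mathbf 1_\Sigma$ vanishes on a fixed neighbourhood of $\partial\Omega\cap\{f\le\lambda\}$. Hence (10) and (11) give
$$\int v\,d\mathsf e=\rho(\Sigma)-\sum_{s\in S}\int_{Y_s}\theta(f)\,q\,L\phi\,d\mu+O(e^{-(\lambda+c)/\varepsilon}).\tag{16}$$
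This settles the case $S=\emptyset$.

**Step 2: replacing $q$ by the profile.** Fix a neck $s$. On $Y_s$,
$$L\phi=I_\varepsilon^{-1}e^{-l^2/(2\varepsilon)}\big[\chi_2(l)\mathcal R(l)+\varepsilon\chi_2'(l)|\nabla l|^2\big].$$
The bracket is $O((|y|^2+\varepsilon)^k)$ for every $k$, by Lemma 8 and because $\chi_2'(l)$ vanishes near $s$.

Put $p_\pm=(\pm r,0)$ and $\tilde q=q(p_-)+(q(p_+)-q(p_-))\phi$. We claim that on $Y_s$
$$|q-\tilde q|\le\varepsilon^{-N}\big(e^{(f-\lambda)/(2\varepsilon)}+e^{-l^2/(2\varepsilon)}\big).\tag{17}$$
This is trivial where $f\ge\lambda$. Let $y$ lie in the cone $\{y_1>|y'|\}$. The function $f$ decreases along the path $y\to(y_1,0)\to p_+$, so (11) bounds $|q(y)-q(p_+)|$ by the first term. Also $1-\phi\le Ce^{-l^2/(2\varepsilon)}$ at $y$. For $l\ge0$ this is the Gaussian tail bound. For $l<0<l_0$ it holds because $l=O(\varepsilon)$. The other cone is symmetric, which proves (17).

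By (15), $\Psi:=f-\lambda+l^2\ge c|y|^2-C\varepsilon$. For every $k$, with $N$ independent of $k$,
$$\int_{Y_s}|q-\tilde q|\,|L\phi|\,d\mu\le C_k\varepsilon^{-N}e^{-\lambda/\varepsilon}\int_{Y_s}(|y|^2+\varepsilon)^k\big(e^{-\Psi/(2\varepsilon)}+e^{-\Psi/\varepsilon}\big)dy\le C_k'\,\varepsilon^{k-N}e^{-\lambda/\varepsilon}.$$
So we may replace $q$ by $\tilde q$ in (16).

**Step 3: the field $\ell$ carries negligible current through the neck.** Let $j(t)$ be the flux of $\ell$ through the disc $\{y_1=r,\ f\le t\}$. It is smooth for $\lambda-r^2<t<\lambda+3r^2$.

For $t<\lambda$, the region $\{0<y_1<r,\ f<t\}$ is bounded by this disc and a piece of a level set of $f$. The field $\ell$ is divergence free and tangent to level sets, so $j(t)=0$. Hence $j$ vanishes to infinite order at $t=\lambda$.

The field $\theta(f)e^{-f/\varepsilon}\ell$ is divergence free and vanishes on the lateral side of $Y_s$. For $i=1,2$, the divergence theorem gives
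$$\int_{Y_s}\theta(f)\,\ell\cdot\nabla(\phi^i)\,d\mu=\int\theta(t)e^{-t/\varepsilon}j'(t)\,dt\simeq0.$$
If $d=1$, then $\ell=0$ and this step is trivial.

**Step 4: evaluation.** Write $L\phi=\varepsilon e^{f/\varepsilon}\operatorname{div}(e^{-f/\varepsilon}\nabla\phi)-\ell\cdot\nabla\phi$. Since $\theta(f)\nabla\phi=0$ on $\partial Y_s$, integration by parts and Step 3 give
$$\int_{Y_s}\theta(f)L\phi\,d\mu\simeq0,\qquad\int_{Y_s}\theta(f)\,\phi\,L\phi\,d\mu\simeq-\varepsilon\int_{Y_s}\theta(f)|\nabla\phi|^2d\mu\simeq-c_s .$$
Therefore $\int_{Y_s}\theta(f)\tilde q\,L\phi\,d\mu\simeq-c_s(q(p_+)-q(p_-))$. Now use (12) and (16). ∎

By Lemma 5, the closure of a well $V$ of level $\lambda$ is a cell with necks $S_V$, and the plateau value beyond an outlet is $0$. By Lemma 7, $\rho(\Sigma_V)\simeq q_V|\kappa_V|$. Let $v_V$ be the test function of the cell $\overline V$. For every cluster $\mathcal C$ of level $\lambda$ we obtain Kirchhoff's law:
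$$\sum_{U\in\mathcal C}K_{VU}\,q_U\simeq\int v_V\,d\mathsf e\qquad(V\in\mathcal C).\tag{18}$$

## 5. Deterministic starting points

### Proof of Theorem 1

Let $\lambda=\lambda_W$, and let $B\subset W$ be a small closed ball. Let $q$ solve $L^*q=0$ in $\Omega\setminus B$, with $q=1$ on $B$ and $q=0$ on $\partial\Omega$. Then $0\le q\le1$, and $\mathsf e$ is a positive measure on $\partial B$. Denote its mass by $\mathrm{cap}$.

Multiply the equation by $q$ and integrate. The term $\int\ell\cdot\nabla(q^2)\,d\mu$ vanishes, so $\varepsilon\int|\nabla q|^2d\mu=\mathrm{cap}$. Taking $v=\chi$ in (10) and using (8) gives $\mathrm{cap}\le C\varepsilon^{-1}e^{-\lambda/\varepsilon}$. Hence $q$ is admissible.

Next take $v(x)=\mathbb E_xF(X_\tau)$ in (10), with $F$ smooth. This gives $\rho=\int\pi_y\,\mathsf e(dy)$. By Lemma 6, for $x$ in a compact subset of $W$ and all $z\in\partial\Omega$,
$$p(x,z)=\big(1+O(e^{-c/\varepsilon})\big)\frac{-\varepsilon\,\partial_nq(z)\,e^{-f(z)/\varepsilon}}{\mathrm{cap}}.\tag{19}$$

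With $Q=B$, the right side of (18) is $\mathrm{cap}\cdot\mathbf 1_{V=W}$. By (6) and the symmetry of $G$,
$$q_V=\mathrm{cap}\cdot G_{WV}+O(\varepsilon^\infty).$$
Since $q_W=1$, another use of (6) gives
$$\frac1{\mathrm{cap}}=G_{WW}(1+O(\varepsilon^\infty)),\qquad q_V\ge\varepsilon^N,\qquad\frac{q_V}{\mathrm{cap}}=G_{WV}(1+O(\varepsilon^\infty)).\tag{20}$$
The asymptotic formula follows from (19), (20) and Lemma 7. The upper bound follows from (19), (20) and (11). ∎

### Proof of Theorem 2

By Lemma 6 we may take $x$ in a compact subset of $W$. Put $\lambda=\lambda_W$.

**Plugging the outlets.** At an outlet $s$, choose Morse coordinates in which the outer cone is $\{y_1<-|y'|\}$. For small $r_0$, let $D_s$ be a thin closed ellipsoid containing the disc $\{y_1=-r_0,\ |y'|\le r_0\}$ in its interior. Choose these sets in $\Omega$, pairwise disjoint, free of critical points, and disjoint from $\bigcup_{V\in\mathcal C}\overline V$.

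Let $\Omega'$ be the component of $\Omega\setminus\bigcup D_s$ containing $W$. It satisfies (H). In $\Omega'$, the family $\mathcal C$ is still a cluster of level $\lambda$, with the same contact sets, gates and outlets. After shrinking the sets $\Sigma_V$, it has the same matrix $K$.

Apply the preceding proof in $\Omega'$, marking its objects with primes. On $\Sigma_V$ we get
$$\pi_x'=(1+O(\varepsilon^\infty))\,G_{WV}\kappa_V .$$

The set $A_s=\{-r_0\le y_1\le-|y'|\}\cap\overline{\Omega'}$ is a cell of $\Omega'$ with the single neck $s$. The plateau value on its side of $s$ is $0$, and on the other side it is $q'_{V_s}$. Let $\Sigma_s\subset\partial D_s$ be a small neighbourhood of $A_s\cap\partial\Omega'$. Proposition 9 gives $\rho'(\Sigma_s)\simeq c_sq'_{V_s}$. By (19) and (20),
$$\pi_x'(\Sigma_s)=G_{WV_s}c_s+O(\varepsilon^\infty).$$

The set $\bigcup_{V\in\mathcal C}\overline V\cup\bigcup_sA_s$ is both open and closed in $\overline{\Omega'}\cap\{f\le\lambda\}$. Its complement there is a cell with no neck, disjoint from $B$. By Proposition 9, the outflow near this complement is $O(e^{-(\lambda+c)/\varepsilon})$. By (11), so is the outflow outside any neighbourhood of $\{f\le\lambda\}$. Hence
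$$\pi_x'\Big(\partial\Omega'\setminus\Big(\bigcup_V\Sigma_V\cup\bigcup_s\Sigma_s\Big)\Big)=O(e^{-c/\varepsilon}).$$
When $\mathcal O=\emptyset$ we have $\Omega'=\Omega$, and this is assertion 3.

In general, apply the strong Markov property at the exit time from $\Omega'$. This gives (2) with
$$\zeta_s=\frac1{\rho'(\Sigma_s)}\int_{\Sigma_s}\pi_y\,\rho'(dy).$$

**Regular outlets.** If $Jw=\gamma_sw$ with $w\ne0$, then (13) gives $\gamma_s\,w\cdot Hw=-|Hw|^2<0$. So the unstable manifold of $s$ has exactly one branch in each cone.

Consider an orbit starting in the closed outer cone at a point other than $s$. It has $f<\lambda$ at positive times. It therefore cannot converge to $s$, and it cannot change cones within the chart. By the Hartman–Grobman theorem, if it starts close enough to $s$, it passes as close as we wish to any given point of the separatrix.

In case 1 the separatrix lies in the open set $\mathcal A(W')$. Choosing $r_0$ small and then $D_s$ close to its disc, we get $D_s\subset\mathcal A(W')$. Lemma 6 gives $\|\zeta_s-\pi_{x'}\|_{TV}=O(e^{-c/\varepsilon})$. By Lemma 5(3), $\lambda(\cdot)<\lambda$ along the separatrix, so $\lambda_{W'}<\lambda$.

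In case 2, the same choice ensures that every orbit from $D_s$ first meets $\partial\Omega$ transversally, inside the prescribed neighbourhood of $z_s$. By tracking, $\zeta_s$ has exponentially small mass outside that neighbourhood, and we may discard this mass. ∎

### Proof of Corollary 3

The numbers $G_{WV}|\kappa_V|$ and $G_{WV_s}c_s$ are the probabilities of the possible outcomes of the network walk started at $W$. In particular, they sum to $1$.

**(a)** Since $G_{WW}\ge1/K_{WW}$, estimates (1) and (5) give
$$1-G_{WW}|\kappa_W|\le\sum_{s\in S_W}\frac{c_s}{|\kappa_W|}=O(\sqrt h).$$
Now apply (2).

**(b)** At a nondegenerate contact point $z\in Z_V$, Laplace's method gives
$$\int_{\Sigma_z}F\,d\kappa_V=(\pi h)^{\frac{d-1}2}e^{-\lambda/\varepsilon}\big(\alpha_zF(z)+O(h)\big),\tag{21}$$
with a complete expansion in $h$. By (1) and (21), the entries of $(\pi h)^{-(d-1)/2}e^{\lambda/\varepsilon}K$ have complete expansions in $\sqrt h$. The determinant of this matrix is at least $h^N$, so its expansion is not zero.

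By Cramer's rule, $G_{WV}\int F\,d\kappa_V$ and $G_{WV_s}c_s$ have Laurent expansions in $\sqrt h$. They are bounded, so no negative power occurs. Now use Theorem 2 and induction over the finitely many levels.

Weak convergence follows because the allowed continuous functions $F$ are dense in $C(\partial\Omega)$.

**(c)** At a non-coastal well $U$, the network walk crosses $s$ with probability $\beta_s/\sum_{s'\in S_U}\beta_{s'}+O(h)$. At a coastal well $U$, it crosses $s$ with probability $\sqrt h\,\beta_s/\alpha_U+O(h)$.

Record only the moves from one coastal well to a different one. The resulting walk moves from $U$ to $V$ with probability $\sqrt h\,\beta_{UV}/\alpha_U+O(h)$, and this probability is exactly zero if $\beta_{UV}=0$. If it makes no such move, it is absorbed at $U$.

Sum over paths to find the absorption probabilities. Paths of length greater than $k$ contribute $O(h^{(k+1)/2})$, and paths that leave $W$ and return contribute $O(h)$. Finally, (21) gives $\kappa_V(\Sigma_z)/|\kappa_V|=\alpha_z/\alpha_V+O(h)$. This proves (3) and (4). ∎

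## 6. Proof of Theorem 4

Let $E$ be the maximal depth, and normalize $u$ by $\max u=1$. Apply (9) for $L^*$, with $v=u$, in a deepest well. Using (8) and Laplace's method, we get
$$\Lambda\le\frac{\varepsilon\int|\nabla\chi|^2d\mu}{\int\chi^2d\mu}\le\varepsilon^{-N}e^{-E/\varepsilon}.\tag{22}$$
By (7), $|\nabla u|\le C/\varepsilon$. So $u\ge1/2$ on a ball of radius $c\varepsilon$, and the density of $\nu$ is at most $e^{C/\varepsilon}$.

For $W\in\mathcal D$, let $B_W\subset W$ be a union of small disjoint closed balls centred at the minimizers of $f|_W$. Put $\mathcal B=\bigcup_{W\in\mathcal D}B_W$, and let $T$ be the hitting time of $\mathcal B\cup\partial\Omega$.

### A tail bound for $T$

Every $x\in\overline\Omega$ is joined to $\partial\Omega\cup\operatorname{int}\mathcal B$ by a path on which $f<f(x)+E$. This is clear if $\lambda(x)<f(x)+E$. Otherwise $x$ minimizes $f$ in a deepest well, so $x\in\operatorname{int}\mathcal B$.

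Choose a connected Lipschitz neighbourhood $O_x$ of this path in $\overline\Omega$, and a neighbourhood $O_x'\subset O_x$ of $x$, such that $\sup_{O_x}f-\inf_{O'_x}f<E$. The unweighted Poincaré inequality holds on $O_x$ for functions vanishing on $\mathcal B\cup\partial\Omega$. Covering $\overline\Omega$ by finitely many sets $O_x'$, we find $c_0>0$ such that
$$\int w^2d\mu\le e^{(E-3c_0)/\varepsilon}\,\varepsilon\int|\nabla w|^2d\mu\qquad\text{for }w\in H_0^1(\Omega\setminus\mathcal B).$$

For both $L$ and $L^*$, the semigroup killed at $T$ satisfies $\frac d{dt}\int w^2d\mu=-2\varepsilon\int|\nabla w|^2d\mu$. So it decays in $L^2(\mu)$ at rate at least $e^{-(E-3c_0)/\varepsilon}$. Put $t=e^{(E-c_0)/\varepsilon}$. For both diffusions,
$$\int_\Omega\mathbb P_x(T>t)\,dx\le e^{C/\varepsilon}\exp(-e^{2c_0/\varepsilon}).\tag{23}$$
Also, (22) gives $\Lambda t=O(e^{-c/\varepsilon})$.

### Part (a)

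Quasi-stationarity gives $\pi_\nu(A)=e^{\Lambda t}\,\mathbb P_\nu(\tau>t,\ X_\tau\in A)$. Hence
$$\mathbb P_\nu(T<\tau,\ X_\tau\in A)\le\pi_\nu(A)\le e^{\Lambda t}\big[\mathbb P_\nu(T<\tau,\ X_\tau\in A)+\mathbb P_\nu(T>t)\big].$$
By (23) and the bound on the density of $\nu$, the last probability is $O(\exp(-e^{c/\varepsilon}))$. By the strong Markov property and Lemma 6,
$$\mathbb P_\nu(T<\tau,\ X_\tau\in A)=\big(1+O(e^{-c/\varepsilon})\big)\sum_{W\in\mathcal D}\mathbb P_\nu(X_T\in B_W)\,\pi_{x_W}(A).$$
Taking $A=\partial\Omega$ shows that $\mathbb P_\nu(T<\tau)=1-O(e^{-c/\varepsilon})$. So (a) holds with $\omega_W=\mathbb P_\nu(X_T\in B_W\mid T<\tau)$.

### Part (b)

**An approximate eigenvector.** All deepest wells now have the level $\lambda=f_0+E$, and $\mu(W)\asymp\varepsilon^{d/2}e^{-f_0/\varepsilon}$ for $W\in\mathcal D$. We have $\varepsilon\int|\nabla u|^2d\mu=\Lambda\int u^2d\mu$. By (22), $u$ is therefore admissible at level $\lambda$, with $B=\emptyset$ and $\mathsf e=\Lambda u\mu$.

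Optional stopping for the $L^*$-diffusion gives
$$u(x)\le e^{\Lambda t}\big(\max_{\mathcal B}u+\mathbb P^*_x(T>t)\big).$$
Average this over the ball where $u\ge1/2$, and use (23). It follows that the plateau values satisfy $\max_{W\in\mathcal D}u_W\ge1/4$.

Take $Q=\{f\le f_0+\eta\}$ with $\eta>0$ so small that $Q\cap W\subset B_W$ for $W\in\mathcal D$, and that every component of $\{f<\lambda\}$ meeting $Q$ contains a global minimizer. Such a component either belongs to $\mathcal D$ or meets $\partial\Omega$. In the latter case its plateau value is $0$.

Since $\mu(\Omega\setminus Q)\le Ce^{-(f_0+\eta)/\varepsilon}$, we get $\nu(\mathcal B)=1-O(e^{-c/\varepsilon})$. Also $\omega_W\ge\nu(B_W)$, so
$$\omega_W=\frac{u_W\,\mu(W)}{\sum_{V\in\mathcal D}u_V\,\mu(V)}+O(e^{-c/\varepsilon}).\tag{24}$$

By the same estimates and (22), Kirchhoff's law (18) becomes
$$\sum_UK_{VU}u_U\simeq\Lambda\,\mu(V)\,u_V\,\mathbf 1_{V\in\mathcal D}.$$
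Multiply by $G$ and put $y_W=\mu(W)^{1/2}u_W\ge0$ for $W\in\mathcal D$. By (6),
$$|y-\Lambda My|=O(\varepsilon^\infty)\,|y|.\tag{25}$$
Since $M$ is symmetric, this implies $\Lambda m_1\ge1-O(\varepsilon^\infty)$.

**One cluster.** Suppose first that $\mathcal D$ lies in one cluster. By (6), every entry of $M$ is at least $\varepsilon^Nm_1$. So the unit Perron vector $\psi$ has entries at least $\varepsilon^N$. Pairing $y-\Lambda My$ with $\psi$ and using (25) gives $\Lambda m_1=1+O(\varepsilon^\infty)$.

For a unit vector $w=(\psi_Vg_V)_V$ orthogonal to $\psi$,
$$m_1-w\cdot Mw=\tfrac12\sum_{U,V}M_{UV}\psi_U\psi_V(g_U-g_V)^2\ge\min_{U,V}M_{UV}.$$
The inequality uses $\psi_U\psi_V\ge\psi_U^2\psi_V^2$. This proves the gap condition.

**Several clusters.** Choose a cluster $\mathcal C$ whose block of $M$ has the eigenvalue $m_1$. Remove from $\Omega$ the sets $B_W$ with $W\in\mathcal D\setminus\mathcal C$, and keep the component containing $\mathcal C$.

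This does not increase $\lambda(\cdot)$, and it leaves the network of $\mathcal C$ unchanged. The deepest wells of the new domain are therefore exactly those in $\mathcal D\cap\mathcal C$. By the one-cluster case, its principal eigenvalue is $(1+O(\varepsilon^\infty))/m_1$. Domain monotonicity gives $\Lambda m_1\le1+O(\varepsilon^\infty)$.

Thus $\Lambda m_1=1+O(\varepsilon^\infty)$ in all cases. Under the gap condition, $I-\Lambda M\ge\varepsilon^N$ on $\psi^\perp$. So (25) gives $y/|y|=\psi+O(\varepsilon^\infty)$, and (24) completes the proof. ∎
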